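\documentclass[10pt,leqno]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GDiff}{GDiff}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Div}{\overline{\divg}_f}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{\textbf{Dynamical stability and moduli space of Bismut-flat manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
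\maketitle

\begin{abstract}
Compact Bismut-flat manifolds are linearly stable critical points of the generalized Einstein--Hilbert functional $\lambda$, but the second variation usually has a large kernel. We compute the reduction of $\lambda$ to this kernel in closed form, to all orders. As applications, we find all generalized Ricci solitons near any compact Bismut-flat manifold, decide which infinitesimal deformations are integrable, and show that dynamical stability is equivalent to the vanishing of an explicit cubic form. In particular, every nonabelian compact Lie group, including $S^3$, is dynamically unstable, and arbitrarily small perturbations of it become singular in finite time. Finally, we determine the entire connected component of the Bismut-flat structure in the moduli space of solitons for all compact simple groups outside five Lie types.
\end{abstract}

\section{Introduction}

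Throughout, $M$ is a compact connected $n$-manifold carrying a closed 3-form $H_0$. A generalized metric is a pair $\G=(g,b)$ consisting of a Riemannian metric and a 2-form, and its torsion is $H=H_0+db$. The \emph{generalized Ricci flow} is the system
\[
\partial_tg=-2\Rc+\tfrac12H^2,\qquad \partial_tb=-d^*H.
\]
Up to gauge it is the gradient flow \cite{OSW} of
\[
\lambda(\G)=\inf\Big\{\int_MR^{H,f}e^{-f}dV_g:\int_Me^{-f}dV_g=1\Big\},\qquad R^{H,f}=R-\tfrac1{12}|H|^2+2\triangle f-|\nabla f|^2.
\]
The critical points of $\lambda$ are the steady gradient generalized Ricci solitons, which we simply call \emph{solitons}. With $f$ the minimizer, they solve
\[
\Rc^{H,f}:=\Rc-\tfrac14H^2+\nabla^2f-\tfrac12(d^*H+i_{\nabla f}H)=0 .
\]

The basic examples are the \emph{Bismut-flat} manifolds $(M,g,H)$, on which the connections $\nabla^\pm=\nabla\pm\frac12g^{-1}H$ are flat. For such a manifold we take $H_0=H$ and write $\G_0=(g,0)$ and $\lambda_0=\lambda(\G_0)$. Lee \cite{L2} computed the second variation of $\lambda$ and deduced that $\G_0$ is linearly stable. He also identified the kernel, the space $IGSD$ of essential infinitesimal generalized solitonic deformations, which can be described as follows. The $\nabla^\pm$-parallel vector fields on the universal cover $\widetilde M$ form two Euclidean Lie algebras $\g_\pm$, on which $\Gamma=\pi_1(M)$ acts, and
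\[
\K:=\Hom(\g_+,\g_-)^\Gamma\cong IGSD,\qquad A\mapsto\gamma_A,\qquad \gamma_A(Y,X)=-2g(Y,AX)\quad(X\in\g_+,\ Y\in\g_-).
\]
On a Lie group, $\dim\K=n^2$. On $S^3$, Lee computed the second order obstruction and found that some of these deformations are not integrable, while others are, by a construction of Streets \cite{St}.

Our first goal is to replace the second variation at $\G_0$ by an exact formula. Given $A\in\Hom(\g_+,\g_-)$, choose orthonormal bases $x_i$ of $\g_+$ and $y_i$ of $\g_-$ with $Ax_i=t_iy_i$ and $t_i\ge0$. Put
\[
p_{ijk}=g([x_i,x_j],x_k),\qquad q_{ijk}=g([y_i,y_j],y_k),\qquad \|A\|=\max t_i .
\]

\begin{theorem}\label{T1}
Let $(M,g,H)$ be a compact Bismut-flat manifold. There is a real analytic family of generalized metrics $\G_A$, defined for $A\in\K$ with $\|A\|<1$, whose derivative at $0$ is $A\mapsto\gamma_A$ and which has the following properties.
\begin{itemize}
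\item[(a)] The generalized Ricci flow preserves the family up to gauge, and
\begin{equation}\label{main}
\lambda(\G_A)=\lambda_0+\frac16\sum_{i,j,k}\frac{4p_{ijk}q_{ijk}t_it_jt_k-(p_{ijk}^2+q_{ijk}^2)(t_i^2t_j^2+t_j^2t_k^2+t_k^2t_i^2-t_i^2t_j^2t_k^2)}{(1-t_i^2)(1-t_j^2)(1-t_k^2)} .
\end{equation}
\item[(b)] For every generalized metric $\G$ near $\G_0$ there is an $A$ near $0$ with $\lambda(\G)\le\lambda(\G_A)$, and equality holds only if $\G$ is gauge equivalent to $\G_A$.
\end{itemize}
\end{theorem}

We call $A$ \emph{abelian} if the images of $A$ and of its transpose $A^t$ are abelian subalgebras. We also define the cubic form
\[
\mathcal C(A)=\sum_{i,j,k}g([x_i,x_j],x_k)\,g([Ax_i,Ax_j],Ax_k).
\]
These two notions settle the local moduli problem and the stability problem for all compact Bismut-flat manifolds.

\begin{theorem}\label{T2}
Let $(M,g,H)$ be a compact Bismut-flat manifold. If $A\in\K$ is abelian and $\|A\|<1$, then $\G_A$ is a soliton with $\lambda(\G_A)=\lambda_0$. Every soliton sufficiently close to $\G_0$ is gauge equivalent to one of these. Moreover, for $A\in\K$,
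\[
\gamma_A\text{ is integrable}\iff\gamma_A\text{ is integrable up to order three}\iff A\text{ is abelian}.
\]
Integrability up to order two is equivalent to $d\mathcal C_A=0$. On $SU(3)$ this is a strictly weaker condition.
\end{theorem}

\begin{theorem}\label{T3}
A compact Bismut-flat manifold is dynamically stable if and only if $\mathcal C$ vanishes identically on $\K$. In particular, the Bismut-flat space form $S^3/\Gamma$ is dynamically stable if and only if $|\Gamma|\ge3$.
\end{theorem}

On a Lie group, equipped with a bi-invariant metric and its Cartan 3-form, the instability can be followed to the end.

\begin{theorem}\label{T4}
Let $M$ be a nonabelian compact connected Lie group. There is a generalized Ricci flow on $M\times(-\infty,0)$ which converges smoothly modulo gauge to $\G_0$ as $t\to-\infty$, and along which $\lambda\to+\infty$ as $t\to0$. Thus flows starting arbitrarily close to $\G_0$ become singular in finite time. If $M$ is simple of rank at least two, there is also an eternal flow which, modulo gauge, connects $\G_0$ to a soliton with $\lambda>\lambda_0$.
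\end{theorem}

Corollary 1.3 in the March 2023 arXiv version of \cite{L2} states that all compact Bismut-flat manifolds are dynamically stable. It was deduced from an equivalence of linear and dynamical stability, which was later restricted in \cite{L3} to solitons all of whose deformations are integrable. Theorems \ref{T3} and \ref{T4} show that the statement itself fails, already on $S^3$.

The closest recent results concern left-invariant data. Fusi, Lafuente and Stanfield \cite{FLS} proved that the standard structure on a simply connected compact semisimple group is stable among left-invariant flows, and they found unstable Bismut-flat metrics on products of a simple group with itself. Chen, Yu, Chen and Ni \cite{CYCN} proved that on a simple group all left-invariant flows in the Cartan class converge to the standard structure. By Theorem \ref{T4}, left-invariance cannot be dropped from either convergence result. Theorem \ref{T2} assumes no symmetry. It therefore covers, near the Bismut-flat point, both Streets' deformation of $S^3$ and the deformation of $S^3\times S^3$ constructed by Podest\`a and Raffero \cite{PR}.

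In the last part we pass from local to global moduli. Let $\mathcal{GRS}$ be the space of solitons with the $C^\infty$ topology, and let $\GDiff_H$ be the gauge group. Theorem \ref{T4} shows that the abelian deformations need not exhaust $\mathcal{GRS}/\GDiff_H$. The natural global statement is that they exhaust a connected component.

\begin{theorem}\label{T5}
Let $M$ be a compact connected simple Lie group of rank $r$ whose Lie algebra is not $\mathfrak{su}(3)$, $\mathfrak{su}(4)$, $\mathfrak{sp}(2)$, $\mathfrak{sp}(3)$ or $\g_2$. Then the connected component of $\G_0$ in $\mathcal{GRS}/\GDiff_H$ consists exactly of the classes of the $\G_A$ with $A$ abelian. It is the image of an open ball of dimension $r^2$ under a continuous finite-to-one map.
\end{theorem}

This includes $S^3$. For the five excluded types Theorems \ref{T1}--\ref{T4} apply, but we do not know whether Theorem \ref{T5} holds; see Remark \ref{Rlast}.

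Several ingredients come from physics. The metrics $\G_A$ are the $\lambda$-deformations of Sfetsos \cite{Sf}, written as in \cite{Kl}. The curvature formulas of Lemma \ref{Lframe} and Proposition \ref{Pconst} are instances of formulas of \v Severa and Valach \cite{SV1,SV2}; we prove them in our conventions. The ODE \eqref{ode} is a known renormalization group equation \cite{ISS,GS}. The abelian $\G_A$ are the $O(d,d)$ deformations of \cite{HS,GK}, and ``abelian'' is the Chaudhuri--Schwartz criterion \cite{CS} for exact marginality in conformal field theory. Detecting instability by a third variation goes back at least to Kr\"oncke's work on $\mathbb{CP}^n$ \cite{Kr}. What we add is the proof that this finite-dimensional family controls all nearby generalized metrics, a gap theorem for its critical points (Proposition \ref{Pgap}), and the resulting classification theorems.

The paper is organized as follows. Section 2 fixes notation and recalls the second variation. Section 3 proves Theorem \ref{T1}. Section 4 treats integrability, Section 5 treats dynamical stability, and Section 6 treats the global moduli problem.

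\section{Preliminary}

\subsection{Notations and variation formulas}

Repeated indices are summed. The group $\GDiff_{H_0}$ consists of the pairs $(\varphi,K)$ with $\varphi^*H_0=H_0+dK$, acting by $(g,b)\mapsto(\varphi^*g,\varphi^*b+K)$. A variation of $(g,b)$ is recorded by the 2-tensor $\gamma=\delta(g-b)$. If the measure $e^{-f}dV_g$ is held fixed, then
\begin{equation}\label{first}
\delta\int R^{H,f}e^{-f}dV_g=-\int\langle\gamma,\Rc^{H,f}\rangle e^{-f}dV_g .
\end{equation}
When $f$ is the minimizer, this is also $\delta\lambda$ \cite{OSW,GFS}. If $R^{H,f}$ is constant and $\int e^{-f}dV_g=1$, then $e^{-f/2}$ is a positive eigenfunction of $-4\triangle+R-\frac1{12}|H|^2$. In that case $f$ is the minimizer and $\lambda=R^{H,f}$.

Following \cite{L2}, let $\overline\nabla$ be the connection on 2-tensors that uses $\nabla^-$ in the first slot and $\nabla^+$ in the second. Inner products $(\cdot,\cdot)$ and adjoints are taken in $L^2(e^{-f}dV_g)$. The operator $\Div$ is the adjoint of
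\[
\Div^*(u,v)_{ij}=-\nabla^+_iu_j-\nabla^-_jv_i .
\]
The image of $\Div^*$ consists of infinitesimal gauge transformations, since
\begin{equation}\label{gauge}
-\Div^*(Z^\flat-\xi,Z^\flat+\xi)=L_Zg-(i_ZH+d\xi).
\end{equation}
Let $\LL$ be the self-adjoint elliptic operator
\[
\LL=\overline\nabla^*\overline\nabla-2\mathring R^+,\qquad\langle\mathring R^+\gamma,\gamma\rangle=R^+_{iklj}\gamma_{ij}\gamma_{kl},
\]
where $R^+_{iklj}=g(R^+(\partial_i,\partial_k)\partial_l,\partial_j)$ is the curvature of $\nabla^+$.

\begin{theorem}[{\cite[Theorem 1.1 and Proposition 3.6]{L2}}]\label{TLee}
At a compact soliton, the linearization of $\Rc^{H,f}$ in a direction $\gamma\in\ker\Div$ is $\frac12\LL\gamma$. Hence $d^2\lambda(\gamma,\gamma')=-\frac12(\LL\gamma,\gamma')$ for every 2-tensor $\gamma'$.
\end{theorem}

We write $\|\cdot\|_1$ for the $W^{1,2}$ norm and $\|\cdot\|_{-1}$ for its dual.

\subsection{Generalized geometry in a frame}

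On $TM\oplus T^*M$ we use the projection $\pi$ to $TM$, together with the pairing and the bracket
\[
\langle X+\xi,Y+\eta\rangle=\tfrac12(\xi(Y)+\eta(X)),\qquad[X+\xi,Y+\eta]=[X,Y]+L_X\eta-i_Yd\xi+i_Yi_XH_0 .
\]
A generalized metric is the same as a maximal positive subbundle, namely the graph of $X\mapsto(g+b)(X,\cdot)$. Its orthogonal complement is the graph of $-g+b$. Choose local frames $e_a$ and $e_{\bar a}$ of these two bundles with $\langle e_a,e_b\rangle=\delta_{ab}=-\langle e_{\bar a},e_{\bar b}\rangle$. Then $E_a=\pi e_a$ and $E_{\bar a}=\pi e_{\bar a}$ are two $g$-orthonormal frames. We put $c_{abc}=\langle[e_a,e_b],e_c\rangle$, and similarly when some indices are barred. These functions are totally skew-symmetric.

\begin{lemma}\label{Lframe}
We have $\nabla^+_{E_{\bar a}}E_b=c_{\bar abc}E_c$ and $\nabla^-_{E_a}E_{\bar b}=-c_{a\bar b\bar c}E_{\bar c}$. For any function $f$, with $F_a=\divg E_a-E_af$,
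\begin{equation}\label{scalar}
R^{H,f}=-2E_aF_a-F_aF_a+\tfrac16c_{abc}c_{abc}-\tfrac12c_{\bar abc}c_{\bar abc}.
\end{equation}
\end{lemma}

\begin{proof}
The map $X+\xi\mapsto X+\xi+i_Xb$ intertwines the brackets defined by $H$ and by $H_0$, so we may assume $b=0$. Put $\omega_{abc}=g(\nabla_{E_a}E_b,E_c)$, and similarly with bars. Expanding the bracket in terms of $\nabla$ gives
\[
c_{abc}=\omega_{abc}+\omega_{bca}+\omega_{cab}+\tfrac12H_{abc},\qquad c_{\bar abc}=\omega_{\bar abc}+\tfrac12H_{\bar abc},\qquad c_{a\bar b\bar c}=-\omega_{a\bar b\bar c}+\tfrac12H_{a\bar b\bar c}.
\]
This proves the first claim. The expression for $c_{\bar abc}$ is tensorial in its first slot, so its square norm can be computed in the frame $E_a$. Thus
\[
\tfrac16c_{abc}c_{abc}-\tfrac12c_{\bar abc}c_{\bar abc}=\omega_{abc}\omega_{bca}-\tfrac1{12}|H|^2 .
\]
With $d_a=\divg E_a$, the definition of curvature gives $R=-2E_ad_a-d_ad_a+\omega_{abc}\omega_{bca}$. Finally,
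\[
-2E_aF_a-F_aF_a=-2E_ad_a-d_ad_a+2\triangle f-|\nabla f|^2.\qedhere
\]
\end{proof}

\subsection{Bismut-flat manifolds}

From now on $(M,g,H)$ is compact and Bismut-flat, $H_0=H$, and $\mu=dV_g/\operatorname{Vol}(g)$. Elements $X\in\g_+$ and $Y\in\g_-$ are Killing fields on $\widetilde M$, and
\begin{equation}\label{flat}
dX^\flat=i_XH,\qquad dY^\flat=-i_YH,\qquad[X,Y]=\nabla^-_XY-\nabla^+_YX=0 .
\end{equation}
They preserve $g$ and $H$, and hence $\nabla^\pm$. So $\g_\pm$ are Lie algebras on which $g$ is an invariant inner product. We give $\dd=\g_+\oplus\g_-$ the invariant form $g\oplus(-g)$ and define
\[
e(X+Y)=X+X^\flat+Y-Y^\flat .
\]
By \eqref{flat}, the bracket with $e(X+Y)$ is the Lie derivative $L_{X+Y}$. Therefore $e$ preserves brackets. It also preserves the pairings, so it is a $\Gamma$-equivariant trivialization
\[
\widetilde M\times\dd\cong T\widetilde M\oplus T^*\widetilde M .
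\]
All the vector fields $\pi e(v)$, $v\in\dd$, preserve $\mu$. If $M$ is a Lie group, then $\g_\pm$ are the two algebras of invariant vector fields, and $\Gamma$ acts trivially on $\dd$.

\section{Reduction of the Generalized Einstein--Hilbert Functional}

\subsection{Constant generalized metrics}

A maximal positive subspace $V\subset\dd$ defines a generalized metric $\G_V=(g_V,b_V)$ on $\widetilde M$, which descends to $M$ if $V$ is $\Gamma$-invariant. These subspaces are the graphs of the maps $A:\g_+\to\g_-$ with $\|A\|<1$. We set $\G_A=\G_{\operatorname{graph}A}$, and call the graph abelian if $A$ is. Define $f_V$ by
\[
e^{-f_V}dV_{g_V}=\mu .
\]
We take $e_a,e_{\bar a}$ to be the images of orthonormal bases $v_a$ of $V$ and $v_{\bar a}$ of $V^\perp$. Then $F_a=0$, and the functions $c$ are structure constants of $\dd$. Put
\[
S(V)=\tfrac16c_{abc}c_{abc}-\tfrac12c_{\bar abc}c_{\bar abc}.
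\]

For $\Gamma$-invariant $V$, every generalized metric on $M$ is pointwise the graph of an equivariant function $\varepsilon:\widetilde M\to\Hom(V,V^\perp)$ with $\|\varepsilon\|<1$. We call this the \emph{chart at $V$}, and write $\varepsilon(v_a)=\varepsilon_{a\bar b}v_{\bar b}$. Differentiating the graph condition at $\varepsilon=0$ shows that the variation $\varepsilon$ corresponds to the tensor
\begin{equation}\label{dict}
\gamma(E_{\bar b},E_a)=-2\varepsilon_{a\bar b}.
\end{equation}
In particular, $A\mapsto\G_A$ has derivative $A\mapsto\gamma_A$ at $0$.

\begin{proposition}\label{Pconst}
For the generalized metric $\G_V$ and the function $f=f_V$, we have $R^{H,f}=S(V)$ and
\begin{equation}\label{ricci}
\Rc^{H,f}(E_{\bar d},E_b)=\tfrac12(\nabla S)_{b\bar d}=-c_{c\bar a\bar d}\,c_{c\bar ab},
\end{equation}
where $dS_V(\varepsilon)=(\nabla S)_{b\bar d}\,\varepsilon_{b\bar d}$. If $V$ is $\Gamma$-invariant, it follows that $\lambda(\G_V)=S(V)$, and that $\G_V$ is a soliton exactly when $dS_V=0$. Invariant solutions of $\dot V=\frac12\nabla S$ are gauge equivalent to generalized Ricci flows.
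\end{proposition}

\begin{proof}
The first identity is \eqref{scalar}. Next take a compactly supported function $\varepsilon$ on $\widetilde M$. Vary the frames by $\delta e_a=\varepsilon_{a\bar b}e_{\bar b}$ and $\delta e_{\bar b}=\varepsilon_{a\bar b}e_a$, keeping $\mu$ fixed. Since $F_a=0$, the first two terms of \eqref{scalar} vary by $-2E_a(\delta F_a)$, which has integral zero. By the Leibniz rules for the bracket,
\[
\delta c_{abc}\equiv\varepsilon_{a\bar d}c_{\bar dbc}+\varepsilon_{b\bar d}c_{a\bar dc}+\varepsilon_{c\bar d}c_{ab\bar d},\qquad
\delta c_{\bar abc}\equiv\varepsilon_{d\bar a}c_{dbc}+\varepsilon_{b\bar d}c_{\bar a\bar dc}+\varepsilon_{c\bar d}c_{\bar ab\bar d}.
\]
Here $\equiv$ means equality modulo constant multiples of derivatives of $\varepsilon$ along the frames. Those derivative terms integrate to zero against the constants $c$. So the left side of \eqref{first} is
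\[
\int dS_V(\varepsilon)\,d\mu=-2\int\varepsilon_{b\bar d}\,c_{c\bar a\bar d}\,c_{c\bar ab}\,d\mu.
\]
By \eqref{dict}, the right side is $2\int\varepsilon_{b\bar d}\Rc^{H,f}(E_{\bar d},E_b)\,d\mu$. This proves \eqref{ricci}.

If $V$ is $\Gamma$-invariant, then $f_V$ is the minimizer because $R^{H,f}$ is constant. By \eqref{dict} and \eqref{ricci}, the equation $\dot V=\frac12\nabla S$ says that $\partial_t(g-b)=-2\Rc^{H,f}$. This differs from the generalized Ricci flow by the gauge term \eqref{gauge} with $Z=-\nabla f$ and $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(a)]
Since $S$ is $\Gamma$-invariant, its gradient flow preserves the set of $\Gamma$-invariant subspaces. It remains to compute $S$. Use the bases
\[
v_i=\frac{x_i+t_iy_i}{\sqrt{1-t_i^2}},\qquad v_{\bar i}=\frac{t_ix_i+y_i}{\sqrt{1-t_i^2}}.
\]
For a triple $(i,j,k)$, abbreviate $p=p_{ijk}$, $q=q_{ijk}$ and
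\[
\Pi=t_it_jt_k,\qquad\Sigma=t_i^2t_j^2+t_j^2t_k^2+t_k^2t_i^2,\qquad D=(1-t_i^2)(1-t_j^2)(1-t_k^2).
\]
Then
\begin{equation}\label{cs}
c_{ijk}=\frac{p-\Pi q}{\sqrt D},\qquad c_{\bar ijk}=\frac{t_ip-t_jt_kq}{\sqrt D},\qquad c_{i\bar j\bar k}=\frac{t_jt_kp-t_iq}{\sqrt D}.
\end{equation}
Since $1-t_i^2-t_j^2-t_k^2=D-\Sigma+\Pi^2$, we get
\[
6S=\sum_{i,j,k}\frac1D\Big((p-\Pi q)^2-\sum_{\rm cyc}(t_ip-t_jt_kq)^2\Big)=\sum_{i,j,k}(p^2+F_{ijk}),
\]
where
\[
F_{ijk}=\frac{4pq\Pi-(p^2+q^2)(\Sigma-\Pi^2)}D.
\]
Taking $A=0$ gives $\sum p^2=6\lambda_0$, and \eqref{main} follows.
\end{proof}

\subsection{Critical points}

\begin{lemma}\label{Lsub}
Let $\mathfrak k_\pm\subset\g_\pm$ be subalgebras containing the images of $A^t$ and $A$ respectively. Choose the bases so that $\dd_0=\mathfrak k_+\oplus\mathfrak k_-$ is spanned by some of the $v_a,v_{\bar a}$. Then a term of the sum in \eqref{ricci} vanishes unless all four of its indices belong to $\dd_0$. In particular, an abelian $A$ is a critical point of $S$, and $S(A)=\lambda_0$.
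\end{lemma}

\begin{proof}
We have $[V,V]\subset\g_+\oplus\mathfrak k_-$, so $c_{c\bar ab}=0$ unless $v_{\bar a}\in\dd_0$. Similarly $c_{c\bar a\bar d}=0$ unless $v_c\in\dd_0$. If both vectors lie in $\dd_0$, then so does their bracket, and this proves the first claim. For abelian $A$ we can take $\dd_0$ abelian, so \eqref{ricci} vanishes. All the $F_{ijk}$ vanish as well.
\end{proof}

The next result is a converse which holds on the whole ball $\|A\|<1$.

\begin{proposition}\label{Pgap}
Every critical point $A$ of $S$ satisfies $S(A)\ge\lambda_0$, with equality if and only if $A$ is abelian. Consequently, every critical point sufficiently close to an abelian one is abelian.
\end{proposition}

\begin{proof}
Keep the bases $x_i,y_i$ fixed and vary the $t_i$ along the vector field
\[
\Xi=\sum_i\psi_i\,t_i(1-t_i^2)\frac{\partial}{\partial t_i},\qquad\psi_i=\frac{2+t_i}6 .
\]
At a critical point $\Xi S=0$, so
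\begin{equation}\label{euler}
6(S-\lambda_0)=\sum_{i,j,k}F_{ijk}=\sum_{i,j,k}(F_{ijk}-\Xi F_{ijk}).
\end{equation}
We show that each term on the right is nonnegative. Terms with a repeated index vanish. Otherwise relabel the triple so that $1>t_1\ge t_2\ge t_3\ge0$, and let $\sum$ denote the cyclic sum over this triple. Direct differentiation gives
\[
D\,\Xi\Big(\frac\Pi D\Big)=\Pi\sum\psi_i(1+t_i^2)=\Pi(1+\kappa),\qquad D\,\Xi\Big(\frac{\Sigma-\Pi^2}D\Big)=2\sum\psi_it_i^2(t_j^2+t_k^2),
\]
where $\kappa=\frac16\sum(t_i+2t_i^2+t_i^3)$. Using $-4pq=2(p-q)^2-2(p^2+q^2)$, we obtain
\begin{equation}\label{sos}
D(F-\Xi F)=2(p-q)^2\Pi\kappa+\tfrac13(p^2+q^2)\Phi,
\end{equation}
where
\begin{align*}
\Phi&=\Big(\Sigma-\Pi\sum t_i\Big)+\Big(\sum t_i^3(t_j^2+t_k^2)-2\Pi\sum t_i^2\Big)-\Pi\Big(\sum t_i^3-3\Pi\Big)\\
&=\frac12\sum m_i(t_j-t_k)^2,\qquad\qquad m_i=t_i^2+2t_i^3-\Pi(t_1+t_2+t_3).
\end{align*}
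Now $\Pi(t_1+t_2+t_3)\le t_2t_3(1+t_2+t_3)$, with strict inequality if $t_3>0$. Hence
\[
m_1\ge m_2\ge0,\qquad m_2+m_3\ge(t_2-t_3)^2(1+2t_2+2t_3)\ge0,
\]
and both $m_1$ and $m_2+m_3$ are positive when $t_2>0$. Since $(t_1-t_3)^2\ge(t_1-t_2)^2$,
\[
2\Phi\ge m_1(t_2-t_3)^2+(m_2+m_3)(t_1-t_2)^2\ge0 .
\]
Thus $S\ge\lambda_0$.

Suppose that $S=\lambda_0$, so that \eqref{sos} vanishes for every triple. A triple with $t_2=0$ or $p=q=0$ has $F=0$. For any other triple, the vanishing of \eqref{sos} forces $t_1=t_2=t_3=t>0$ and $p=q\neq0$. Then
\begin{equation}\label{diag}
F=\frac{2p^2t^3(2+t)}{(1-t)(1+t)^3}>0 .
\end{equation}
The $F_{ijk}$ sum to zero by \eqref{euler}, so there is no such triple. Hence $p_{ijk}=q_{ijk}=0$ whenever $t_it_j>0$, which says that $A$ is abelian. The converse is Lemma \ref{Lsub}.

Finally, $S$ is a polynomial in the orthogonal projection onto $V$, and so it is a rational function of $A$. Its critical set is semialgebraic, so it has finitely many critical values. This gives the last statement.
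\end{proof}

\subsection{Reduction to constant generalized metrics}

Let $V$ be a $\Gamma$-invariant critical point of $S$. We regard $\lambda$ as a function of $\varepsilon$ in the chart at $V$, and we transfer $\Div$ and $\LL$ to $\varepsilon$ by \eqref{dict}. Theorem \ref{TLee} becomes
\begin{equation}\label{hess}
d^2\lambda_{\varepsilon=0}(\eta,\eta')=-2(\LL\eta,\eta')\qquad\text{if }\Div\eta=0 .
\end{equation}
Let $\K_V=\Hom(V,V^\perp)^\Gamma$ be the space of constant $\varepsilon$, and let $\K_V^\perp$ be its orthogonal complement in $L^2(\mu)$.

At a point $A\in\K_V$, the differential of the chart is a constant linear map. Proposition \ref{Pconst} therefore shows that $d\lambda_A$ is the $L^2$ product with an element of $\K_V$. Hence
\begin{equation}\label{key}
d\lambda_A(\eta)=0\qquad\text{for all }A\in\K_V\text{ with }\|A\|<1\text{ and all }\eta\in\K_V^\perp .
\end{equation}
This identity is the reason why the reduction is exact. To use it we need two analytic lemmas.

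\begin{lemma}\label{Lhess}
The map $\varepsilon\mapsto d^2\lambda_\varepsilon$ is smooth from a $C^{2,\alpha}$-neighborhood of $0$ to the space of bounded bilinear forms on $W^{1,2}$.
\end{lemma}

\begin{proof}
Use the frames $(1+\varepsilon)(1-\varepsilon^t\varepsilon)^{-1/2}v_a$ and $(1+\varepsilon^t)(1-\varepsilon\varepsilon^t)^{-1/2}v_{\bar a}$, and write the weighted measure as $w^2\mu$. Integrating \eqref{scalar} by parts shows that $\lambda(\varepsilon)$ is the lowest eigenvalue, on $L^2(\mu)$, of the quadratic form
\[
\mathcal Q_\varepsilon(w,w)=\int_M\Big[\sum_a(2E_aw+w\divg_\mu E_a)^2+\big(\tfrac16c_{abc}c_{abc}-\tfrac12c_{\bar abc}c_{\bar abc}\big)w^2\Big]d\mu .
\]
The integrand descends to $M$, because $\Gamma$ changes the frames by constant orthogonal matrices. It is quadratic in $(w,dw)$, with coefficients that are smooth functions of the point, $\varepsilon$ and $d\varepsilon$.

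The lowest eigenvalue is simple. So the normalized ground state $w\in C^{2,\alpha}$ and the reduced resolvent $\mathcal R:W^{-1,2}\to W^{1,2}$ depend smoothly on $\varepsilon\in C^{2,\alpha}$. Second order perturbation theory gives
\[
d^2\lambda_\varepsilon(\eta,\eta)=(\partial_\eta^2\mathcal Q_\varepsilon)(w,w)-2\ell_\eta(\mathcal R\ell_\eta),\qquad\ell_\eta=(\partial_\eta\mathcal Q_\varepsilon)(w,\cdot).
\]
The first term is the integral of a quadratic form in $(\eta,d\eta)$. Similarly $\ell_\eta(u)$ is the integral of a bilinear form in $(\eta,d\eta)$ and $(u,du)$. In both cases the coefficients lie in $C^0$ and depend smoothly on $\varepsilon$. The lemma follows.
\end{proof}

The second lemma is the usual slice theorem (compare \cite{L1,L3}) in our chart.

\begin{lemma}\label{Lslice}
Every generalized metric $\G$ that is $C^5$-close to $\G_V$ is carried by a gauge transformation of class $C^{3,\alpha}\times C^{2,\alpha}$ to
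\[
\varepsilon=A+\eta,\qquad A\in\K_V,\qquad\eta\in\K_V^\perp,\qquad\Div A=\Div\eta=0 .
\]
The map $\G\mapsto\varepsilon\in C^{2,\alpha}$ is $C^1$ and sends $\G_V$ to $0$. Its derivative there is the identity on $\ker\Div$.
\end{lemma}

\begin{proof}
Changing the background form to $H_V=H+db_V$, we may assume $b_V=0$. For a small pair $\zeta=(Z,\xi)$ of class $C^{3,\alpha}$, let $\varphi_s=\exp(sZ)$ and let $Z_s$ be the vector field generating this isotopy. Define a gauge transformation by
\[
\Phi_\zeta=\Big(\varphi_1,\ d\xi+\int_0^1\varphi_s^*(i_{Z_s}H_V)\,ds\Big).
\]
The map $(\zeta,\G)\mapsto\Div\varepsilon(\Phi_\zeta\cdot\G)$ is $C^1$ from $C^{3,\alpha}\times C^5$ to $C^{1,\alpha}\cap(\ker\Div^*)^\perp$. Identify $\zeta$ with $(Z^\flat-\xi,Z^\flat+\xi)$. By \eqref{gauge}, the $\zeta$-derivative at $(0,\G_V)$ is then a nonzero multiple of $\Div\Div^*$.

The operator $\Div^*$ annihilates the pairs with $Z=0$ and $\xi$ exact, and the corresponding symbol sequence is exact. By Hodge theory, $\Div\Div^*:C^{3,\alpha}\to C^{1,\alpha}$ is invertible on $(\ker\Div^*)^\perp$. The implicit function theorem now gives $\varepsilon\in\ker\Div$ with the stated dependence on $\G$.

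By Lemma \ref{Lframe},
\begin{equation}\label{divstar}
\Div^*(u,v)(E_{\bar b},E_a)=-E_{\bar b}u_a+c_{\bar bac}u_c-E_av_{\bar b}-c_{a\bar b\bar c}v_{\bar c}.
\end{equation}
So $\Div^*$ and $\Div$ both send constants to constants. Hence they also preserve orthogonality to the constants, and both components of $\varepsilon$ lie in $\ker\Div$.
\end{proof}

If $\G$ is smooth and $\eta=0$, then the gauge transformation is smooth. Indeed, its diffeomorphism is an isometry between smooth metrics, and its 2-form is then a difference of smooth forms.

\begin{proposition}\label{Pred}
Suppose that $\LL$ preserves $\K_V$ and is injective on $\K_V^\perp$. Then for small $A+\eta$ as in Lemma \ref{Lslice},
\begin{equation}\label{est}
\|\eta\|_1\le C\|d\lambda_{A+\eta}\|_{-1}.
\end{equation}
The hypothesis holds for $V=\g_+$, and in that case there are constants $c,C>0$ such that
\begin{equation}\label{morse}
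c\|\eta\|_1^2\le S(A)-\lambda(A+\eta)\le C\|\eta\|_1^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\eta'\in\K_V^\perp$. By \eqref{key}, \eqref{hess} and Lemma \ref{Lhess},
\[
d\lambda_{A+\eta}(\eta')=\int_0^1d^2\lambda_{A+r\eta}(\eta,\eta')\,dr=-2(\LL\eta,\eta')+o(1)\|\eta\|_1\|\eta'\|_1 .
\]
We have $\LL\eta\in\K_V^\perp$, and $\|\eta\|_1\le C\|\LL\eta\|_{-1}$ by ellipticity and injectivity. This gives \eqref{est}.

For $V=\g_+$, the frames are parallel and $R^+=0$. Thus $(\LL\eta,\eta)=\int|d\eta|^2d\mu$, which is at least $c\|\eta\|_1^2$ on $\K^\perp$. By \eqref{key},
\[
\lambda(A+\eta)-S(A)=\int_0^1(1-r)\,d^2\lambda_{A+r\eta}(\eta,\eta)\,dr.
\]
Now \eqref{morse} follows from \eqref{hess} and Lemma \ref{Lhess}.
\end{proof}

Lemma \ref{Lslice} and \eqref{morse} prove Theorem \ref{T1}(b).

\begin{corollary}\label{Copen}
Suppose that $V$ is abelian and satisfies the hypothesis of Proposition \ref{Pred}. Then every soliton near $\G_V$ is gauge equivalent to some $\G_{V'}$ with $V'$ abelian.
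\end{corollary}

\begin{proof}
By \eqref{est}, a nearby soliton has $\eta=0$. So it is gauge equivalent to some $\G_{V'}$ with $V'$ near $V$. This $V'$ is critical by Proposition \ref{Pconst}, and abelian by Proposition \ref{Pgap}.
\end{proof}

\section{Infinitesimal Deformation}

As in \cite{L2}, an element $\gamma\in IGSD$ is \emph{integrable} if it is the initial velocity of a smooth curve of solitons through $\G_0$. It is \emph{integrable up to order $l$} if it is the initial velocity of a smooth curve $\G(t)$ through $\G_0$ along which $\Rc^{H,f}=O(t^{l+1})$.

\begin{proof}[Proof of Theorem \ref{T2}]
The first two assertions follow from Lemma \ref{Lsub} and from Corollary \ref{Copen} with $V=\g_+$. If $A$ is abelian, then $\G_{tA}$ integrates $\gamma_A$. An integrable deformation is integrable up to every order.

For the remaining implications, expand \eqref{main}:
\begin{equation}\label{taylor}
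S(A)=\lambda_0+\tfrac23\mathcal C(A)-\tfrac12\mathcal N(A)+O(\|A\|^5),\qquad\mathcal N(A)=\sum_{i,j}\big(|[Ax_i,Ax_j]|^2+|[A^ty_i,A^ty_j]|^2\big).
\end{equation}
Suppose that $\gamma_{A_1}$ is integrable up to order $l$, with curve $\G(t)$. Lemma \ref{Lslice} replaces $\G(t)$ by $A(t)+\eta(t)$, where $A(t)=tA_1+o(t)$. The norm of $\Rc^{H,f}$ is gauge invariant, so $\|d\lambda_{A(t)+\eta(t)}\|_{-1}=O(t^{l+1})$. Integrating \eqref{first} along the original curve gives $\lambda(\G(t))=\lambda_0+O(t^{l+2})$. Now \eqref{est}, Lemma \ref{Lhess} and \eqref{morse} give, in turn,
\[
\|\eta(t)\|_1=O(t^{l+1}),\qquad dS_{A(t)}=O(t^{l+1}),\qquad S(A(t))=\lambda_0+O(t^{l+2}).
\]
Here it does not matter whether differentials are restricted to $\K$, since the gradients of $S$ and $\mathcal C$ at a point of $\K$ lie in $\K$.

For $l=2$, the second estimate and \eqref{taylor} give $d\mathcal C_{A_1}=0$. Conversely, if $d\mathcal C_{A_1}=0$, then $\Rc^{H,f}=O(t^3)$ along $\G_{tA_1}$ by \eqref{ricci}.

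For $l=3$, we use the following consequence of \eqref{taylor}:
\[
S(A)-\lambda_0-\tfrac13dS_A(A)=\tfrac16\mathcal N(A)+O(\|A\|^5).
\]
It gives $\mathcal N(A(t))=O(t^5)$. Hence $\mathcal N(A_1)=0$, which means that $A_1$ is abelian.

Finally, on $SU(3)$ let $A$ map a Cartan subalgebra of $\g_+$ onto a plane spanned by two noncommuting elements of $\g_-$, and let $A$ vanish on the orthogonal complement. Then $A$ is not abelian. However $[x_i,x_j]=0$ whenever $t_it_j>0$, so $d\mathcal C_A=0$.
\end{proof}

\begin{remark}
On $S^3$, the space $\K$ consists of all $3\times3$ matrices, and $\mathcal C$ is a nonzero multiple of the determinant. Both $d\mathcal C_A=0$ and the abelian condition say that $\operatorname{rank}A\le1$. So on $S^3$ the second order obstruction studied in \cite{L2} is the only one.
\end{remark}

\section{Dynamical Stability}

\subsection{The stability criterion}

A soliton $\G$ is \emph{dynamically stable} if each neighborhood $\mathcal U$ of $\G$ contains a smaller one with the following property. Every generalized Ricci flow starting there exists for all $t\geq0$ and, after gauge transformations, stays in $\mathcal U$ and converges to a soliton with the same value of $\lambda$ as $\G$.

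Since $\lambda$ is nondecreasing along the flow, a dynamically stable soliton is a local maximum of $\lambda$. Conversely, a compact soliton that is a local maximum of $\lambda$ is dynamically stable. This is Lee's application of the \L ojasiewicz--Simon inequality \cite{L1}, in the form recorded in the introduction of \cite{L3}.

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that $\mathcal C$ does not vanish on $\K$. Since it is odd, there is an $A\in\K$ with $\mathcal C(A)>0$. By \eqref{taylor}, $\lambda(\G_{tA})>\lambda_0$ for small $t>0$. So $\G_0$ is not dynamically stable. In fact, by Theorem \ref{T2}, the flow from $\G_{tA}$ cannot converge to any soliton near $\G_0$.

Suppose that $\mathcal C$ vanishes on $\K$. For $A\in\K$ with $\|A\|<1$, the map $A(1-A^tA)^{-1}$ also lies in $\K$. Therefore
\[
\sum_{i,j,k}\frac{p_{ijk}q_{ijk}t_it_jt_k}{(1-t_i^2)(1-t_j^2)(1-t_k^2)}=\mathcal C\big(A(1-A^tA)^{-1}\big)=0 .
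\]
The remaining terms of the sum in \eqref{main} are nonpositive, so $S(A)\le\lambda_0$. By Theorem \ref{T1}(b), $\G_0$ maximizes $\lambda$ in a $C^5$-neighborhood. The same then holds in a $C^{2,\alpha}$-neighborhood, since the DeTurck-gauged flow smooths nearby data and does not decrease $\lambda$. Hence $\G_0$ is dynamically stable.

On $S^3/\Gamma$, the form $\mathcal C$ is nonzero on $\K$ exactly when $\K$ contains an invertible map. This is the case if $\Gamma\subset\{\pm1\}$. Conversely, suppose that $\K$ contains an invertible map. An element $x\mapsto axb^{-1}$ of $\Gamma\subset SO(4)$, with $a,b$ unit quaternions, acts on the two algebras $\g_\pm$ by $\Ad_a$ and $\Ad_b$. These rotations are then similar, so $a$ is conjugate to $\pm b$. Thus $axb^{-1}=\pm x$ for some $x\in S^3$. Since $\Gamma$ acts freely, the element has trivial square, and so it equals $\pm1$. Finally, a group acting freely and orthogonally on $S^3$ lies in $\{\pm1\}$ exactly when its order is at most two.
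\end{proof}

\subsection{Explicit flows}

\begin{proof}[Proof of Theorem \ref{T4}]
Choose subalgebras $\mathfrak k_\pm\subset\g_\pm$ isomorphic to $\mathfrak{su}(2)$. They have orthonormal bases with
\[
[x_i,x_j]=a_+\epsilon_{ijk}x_k,\qquad[y_i,y_j]=a_-\epsilon_{ijk}y_k,\qquad a_\pm>0.
\]
Let $A_\tau x_i=\tau y_i$ for $i=1,2,3$, and let $A_\tau=0$ on $\mathfrak k_+^\perp$. By Lemma \ref{Lsub} and \eqref{cs}, the only components of \eqref{ricci} that can be nonzero are
\[
\Rc^{H,f}(E_{\bar i},E_j)=\frac{2\tau^2(a_+-\tau a_-)(a_--\tau a_+)}{(1-\tau^2)^3}\,\delta_{ij},\qquad1\le i,j\le3 .
\]
Since $\partial_\tau v_i=v_{\bar i}/(1-\tau^2)$, the flow $\dot V=\frac12\nabla S$ preserves this curve and reduces to
\begin{equation}\label{ode}
\dot\tau=\frac{2\tau^2(a_+-\tau a_-)(a_--\tau a_+)}{(1-\tau^2)^2}.
\end{equation}
Small positive solutions tend to $0$ as $t\to-\infty$.

The Euclidean Lie algebras $\g_\pm$ are isomorphic, so we may choose $a_+=a_-=a$. Then $\dot\tau=2a^2\tau^2/(1+\tau)^2$, and $\tau$ reaches $1$ in finite time. By \eqref{diag},
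\[
\lambda=\lambda_0+\frac{2a^2\tau^3(2+\tau)}{(1-\tau)(1+\tau)^3}\longrightarrow+\infty .
\]
Since $\lambda$ is gauge invariant, the corresponding generalized Ricci flow does not extend smoothly to that time.

If $M$ is simple of rank at least two, the $\mathfrak{su}(2)$ of the highest root and the principal $\mathfrak{su}(2)$ have different Dynkin indices. So we may choose $a_+<a_-$. Then \eqref{ode} has an eternal solution increasing from $0$ to the zero $\tau=a_+/a_-<1$. The limit is a soliton, and $\lambda$ increases strictly along the flow.
\end{proof}

\section{Deformations on Simple Lie Groups}

In this section $M$ is a compact connected simple Lie group. Fix a maximal torus $T$ with Lie algebra $\ft_0$. Let $\ft_\pm\subset\g_\pm$ be the corresponding invariant vector fields, and put
\[
\mathfrak m_\pm=\ft_\pm^\perp\subset\g_\pm,\qquad\ft=\ft_+\oplus\ft_-.
\]
Let $\mathbb B$ be the open unit ball in $\Hom(\ft_+,\ft_-)$, whose elements are extended by zero on $\mathfrak m_+$. Left and right translations are gauge transformations, and they conjugate every abelian $A$ with $\|A\|<1$ into $\mathbb B$.

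\subsection{Second variation at an abelian soliton}

Let $V$ be the graph of an element of $\mathbb B$. Then $V=(V\cap\ft)\oplus\mathfrak m_+$ and $V^\perp=(V^\perp\cap\ft)\oplus\mathfrak m_-$, and both are invariant under $\ad\ft$. We use indices $I$ and $\bar I$ for the basis vectors lying in $\ft$. For $\xi,\xi'\in\ft^*$, with restrictions $\xi_\pm,\xi'_\pm$ to $\ft_\pm$, put
\[
(\xi,\xi')_V=\xi(v_I)\xi'(v_I),\qquad(\xi,\xi')_{V^\perp}=\xi(v_{\bar I})\xi'(v_{\bar I}).
\]
Then
\begin{equation}\label{split}
(\xi,\xi')_V-(\xi,\xi')_{V^\perp}=\xi_+\cdot\xi'_+-\xi_-\cdot\xi'_- .
\end{equation}

We regard a 2-tensor $\gamma$ as a function with values in $V^\perp\otimes V$, with components $\gamma(E_{\bar b},E_a)$. By the Peter--Weyl theorem, the complexified space of such functions has an orthogonal basis of elements $\phi\,w_\beta\otimes w_\alpha$. Here $\phi$ is a matrix coefficient of the irreducible representation with highest weight $\Lambda$, and it has a weight $\nu\in\ft^*$. The vectors $w_\alpha\in V_{\mathbb C}$ and $w_\beta\in V^\perp_{\mathbb C}$ are weight vectors. Thus $\alpha$ is zero or a root of $\g_+$, and $\beta$ is zero or a root of $\g_-$. Let $C_\Lambda=|\Lambda|^2+2\Lambda\cdot\rho$ be the Casimir eigenvalue, where $\rho$ is half the sum of the positive roots.

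\begin{lemma}\label{Lspec}
The tensor $\phi\,w_\beta\otimes w_\alpha$ is an eigentensor of $\LL$. If $\xi=\nu+\alpha+\beta$ is its total weight, the eigenvalue is
\begin{equation}\label{spec}
h=C_\Lambda-|\xi_+|^2+(\xi,\xi)_V=C_\Lambda-|\xi_-|^2+(\xi,\xi)_{V^\perp}.
\end{equation}
\end{lemma}

This is the geometric counterpart of the shift of conformal weights under an abelian current-current deformation \cite{FR}.

\begin{proof}
Let $P_I,P_{\bar I}$ denote the action of $\ad v_I,\ad v_{\bar I}$ on the factor $V$, and let $Q_I,Q_{\bar I}$ denote their action on the factor $V^\perp$. These operators are skew-symmetric and commute. Let $\theta^I,\theta^{\bar I}$ be the 1-forms $g_V$-dual to $E_I,E_{\bar I}$. Since $[V,V]\subset\g_+$ and $[V^\perp,V^\perp]\subset\g_-$, Lemma \ref{Lframe} gives
\[
\overline\nabla\gamma=d\gamma+\theta^{\bar I}\otimes P_{\bar I}\gamma+\theta^I\otimes Q_I\gamma,\qquad R^+=d\theta^{\bar I}\otimes P_{\bar I}.
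\]
Put $g_{J\bar I}=g_V(E_J,E_{\bar I})$. From $[v_{\bar b},v_{\bar c}]=c_{J\bar b\bar c}v_J-c_{\bar d\bar b\bar c}v_{\bar d}$ we get
\[
d\theta^{\bar I}(E_{\bar b},E_{\bar c})=c_{\bar I\bar b\bar c}-g_{J\bar I}c_{J\bar b\bar c}.
\]
Also $Q_Jv_{\bar b}=-c_{J\bar b\bar c}v_{\bar c}$, and likewise for $Q_{\bar I}$. Therefore
\begin{align*}
\langle\mathring R^+\gamma,\gamma\rangle&=g_{J\bar I}\langle Q_J\gamma,P_{\bar I}\gamma\rangle-\langle Q_{\bar I}\gamma,P_{\bar I}\gamma\rangle,\\
|\overline\nabla\gamma|^2&=|E_a\gamma|^2+2\langle E_{\bar I}\gamma,P_{\bar I}\gamma\rangle+2\langle E_I\gamma,Q_I\gamma\rangle+|P_{\bar I}\gamma|^2+|Q_I\gamma|^2+2g_{J\bar I}\langle Q_J\gamma,P_{\bar I}\gamma\rangle .
\end{align*}
The nonconstant coefficients $g_{J\bar I}$ cancel in $|\overline\nabla\gamma|^2-2\langle\mathring R^+\gamma,\gamma\rangle$. Integrating against $\mu$, we find
\[
\LL=-E_aE_a-2P_{\bar I}E_{\bar I}-2Q_IE_I-P_{\bar I}P_{\bar I}-Q_IQ_I-2P_{\bar I}Q_{\bar I}.
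\]
The operator $-E_aE_a$ differs from the Casimir operator of $\g_+$ only in its torus part. On functions it equals $-\triangle_f$, and
\begin{equation}\label{fun}
-\triangle_f\phi=\big(C_\Lambda-|\nu_+|^2+(\nu,\nu)_V\big)\phi .
\end{equation}
The other terms of $\LL$ contribute
\[
2(\nu,\alpha)_{V^\perp}+2(\nu,\beta)_V+(\alpha,\alpha)_{V^\perp}+(\beta,\beta)_V+2(\alpha,\beta)_{V^\perp}.
\]
Adding these and using \eqref{split}, with $\alpha_-=0$ and $\beta_+=0$, gives \eqref{spec}.
\end{proof}

\begin{proposition}\label{Plarge}
Suppose that the dual Coxeter number of $M$ satisfies $h^\vee\ge5$. Then every soliton near $\G_V$ is gauge equivalent to some $\G_{V'}$ with $V'$ abelian.
\end{proposition}

\begin{proof}
The constants $\K_V$ form the block $\Lambda=0$. By Corollary \ref{Copen}, it suffices to prove that $h>0$ when $\Lambda\ne0$.

Rescale so that the highest root $\vartheta$ has $|\vartheta|^2=2$. Every other positive root $\alpha$ has $\alpha\cdot\vartheta\in\{0,1\}$, and those with $\alpha\cdot\vartheta=1$ are permuted by $\alpha\mapsto\vartheta-\alpha$. Since $\rho\cdot\vartheta=h^\vee-1$, it follows that $2\rho-(h^\vee-1)\vartheta$ is the sum of the positive roots orthogonal to $\vartheta$. A nonzero dominant weight has $\Lambda\cdot\vartheta\ge1$. Hence
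\[
C_\Lambda-|\Lambda+\vartheta|^2=2\Lambda\cdot\rho-2\Lambda\cdot\vartheta-2\ge(h^\vee-3)\,\Lambda\cdot\vartheta-2\ge0 .
\]
Up to sign, $\xi_\pm$ are weights of the tensor product of the representation $\Lambda$ with the adjoint representation. So $|\xi_\pm|^2\le|\Lambda+\vartheta|^2\le C_\Lambda$. If $h\le0$, then \eqref{spec} forces $(\xi,\xi)_V=(\xi,\xi)_{V^\perp}=0$. This means $\xi=0$, and then $h=C_\Lambda>0$, a contradiction.
\end{proof}

The simple Lie algebras with $h^\vee\le4$ are $\mathfrak{su}(2)$ and the five excluded in Theorem \ref{T5}.

\subsection{Dimension 3 case}

For $\mathfrak{su}(2)$, the operator $\LL$ acquires a nonconstant kernel at infinitely many points of the family. We show that no new branch of solitons appears at these points.

\begin{proposition}\label{Pthree}
The conclusion of Proposition \ref{Plarge} also holds when $M$ has Lie algebra $\mathfrak{su}(2)$.
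\end{proposition}

\begin{proof}
Rescale to sectional curvature one. With suitable unit vectors $x\in\ft_+$ and $y\in\ft_-$, we may write $V=V_{s_0}$ with $s_0\ge0$, where
\[
V_s=\mathbb R(x\cosh s+y\sinh s)\oplus\mathfrak m_+.
\]
By Theorem \ref{T2} we may assume $s_0>0$.

\emph{Step 1: the kernel of $\LL$ at $V_s$ for $s>0$.} In the block of spin $j$, write $\xi(x)=2m$ and $\xi(y)=2m'$. Then $m,m'\in j+\mathbb Z$ and $|m|,|m'|\le j+1$. Formula \eqref{spec} reads
\[
\tfrac14h=j(j+1)-m^2+(m\cosh s+m'\sinh s)^2=j(j+1)-m'^2+(m\sinh s+m'\cosh s)^2 .
\]
For $j=0$ and $(m,m')\ne(0,0)$, the values are $\sinh^2s$ and $e^{\pm2s}-1$. So the kernel in this block is spanned by the constant $\varepsilon_0$ tangent to the curve $V_s$. By \eqref{divstar}, $\Div\varepsilon_0=0$.

For $j>0$, we have $h>0$ unless $(m,m')=\pm(j+1,-j-1)$. Let $Z_j$ be the space of real tensors spanned by the eigentensors with these two weights. On $Z_j$ the eigenvalue is
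\[
h_j(s)=4(j+1)\big((j+1)e^{-2s}-1\big).
\]
For each $s$ at most one $h_j(s)$ vanishes, and $h_j'<0$.

Elements of $Z_j$ take values in $\mathfrak m_-\otimes\mathfrak m_+$, and $Z_j$ does not depend on $s$. Moreover $Z_j\subset\ker\Div$ for every $s$. Indeed, $\Div$ preserves the spin and the total weight, while a function of spin $j$ with values in $V_s$ or $V_s^\perp$ has only weights with $|m'|\le j$ or $|m|\le j$.

\emph{Step 2: the limit of a sequence of solitons.} Work in the chart at $V_{s_0}$, where $V_s$ is represented by $A_s=\tanh(s-s_0)\,\varepsilon_0$. If the proposition fails, Lemma \ref{Lslice} gives solitons $A_{s_k}+\eta_k\to0$ with
\[
\eta_k\ne0,\qquad\Div\eta_k=0,\qquad\eta_k\perp\varepsilon_0.
\]
Both $A_{s_k}$ and $A_{s_k}+\eta_k$ are critical points of $\lambda$, so
\[
\int_0^1d^2\lambda_{A_{s_k}+r\eta_k}(\eta_k,\cdot)\,dr=0.
\]
Put $z_k=\eta_k/\|\eta_k\|_1$. Lemma \ref{Lhess} and \eqref{hess} give $\|\LL z_k\|_{-1}\to0$. By Rellich's theorem and the elliptic estimate, a subsequence converges in $W^{1,2}$ to a nonzero $z\in\ker\LL$ orthogonal to $\varepsilon_0$. By Step 1, $z\in Z_j$ for some $j>0$.

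\emph{Step 3: the derivative in $s$.} The function $\partial_s\lambda(A_s+\eta)$ vanishes at $(s_k,\eta_k)$. Since every $A_s$ is critical, this function also vanishes, together with its $\eta$-derivative, along $\eta=0$. Taylor's formula gives
\[
\int_0^1(1-r)\,\partial_s\big|_{s=s_k}d^2\lambda_{A_s+r\eta_k}(z_k,z_k)\,dr=0 .
\]
By Lemma \ref{Lhess} we can pass to the limit, and we get $\partial_s|_{s=s_0}d^2\lambda_{A_s}(z,z)=0$.

On the other hand, $z$ takes values in $\Hom(\mathfrak m_+,\mathfrak m_-)$. So the graph of $A_s+rz$ over $V_{s_0}$ is the graph of $rz$ over $V_s$. Applying \eqref{hess} at $V_s$ gives
\[
d^2\lambda_{A_s}(z,z)=-2h_j(s)\|z\|_{L^2}^2.
\]
This contradicts $h_j'(s_0)<0$.
\end{proof}

\subsection{The connected component}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $\mathcal T\subset\mathcal{GRS}$ be the union of the gauge orbits of the $\G_A$ with $A\in\mathbb B$. Its image in the moduli space is connected. By Propositions \ref{Plarge} and \ref{Pthree}, $\mathcal T$ is open in $\mathcal{GRS}$. It remains to show that $\mathcal T$ is closed and that the fibers of the map from $\mathbb B$ are finite.

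We first claim that $\sup_M|f_A|\to\infty$ as $A\in\mathbb B$ tends to a boundary point $A_\infty$. Evaluating $\mu$ on the $g_A$-orthonormal frame $E_a$ gives
\[
e^{-f_A(x)}=\frac{|\det J_A(x)|}{\operatorname{Vol}(g)\prod_i\sqrt{1-t_i^2}},\qquad J_A(x):\g_+\to T_xM,\quad X\mapsto X(x)+(AX)(x).
\]
So it is enough to find a point $x$ at which $J_{A_\infty}(x)$ is invertible.

A nonzero $X$ in its kernel satisfies $|A_\infty X|=|X|$, so $X\in\ft_+$. Hence $\Ad_x\ft_0\cap\ft_0\ne0$. Conjugate elements of $\ft_0$ are conjugate under $N(T)$, so $x\in N(T)Z(u)$, where $Z(u)$ is the centralizer of some nonzero $u\in\ft_0$. There are only finitely many such centralizers, and each has dimension less than $n$. So $J_{A_\infty}(x)$ is invertible for almost every $x$, and the claim follows.

Now suppose that $(\varphi_k,K_k)\cdot\G_{A_k}\to\G$ smoothly, with $A_k\in\mathbb B$. The minimizers are uniformly bounded, so by the claim a subsequence of $A_k$ converges to some $A\in\mathbb B$. The $\varphi_k$ are isometries between two smoothly convergent sequences of metrics. A further subsequence therefore converges smoothly to a diffeomorphism, and then the $K_k$ converge as well. So $\G$ is gauge equivalent to $\G_A$, and $\mathcal T$ is closed.

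Finally, consider one fiber of the map $\mathbb B\to\mathcal{GRS}/\GDiff_H$. By the claim it is relatively compact in $\mathbb B$. Choose finitely many $\nu$ in the product of the two root lattices such that a quadratic form on $\ft^*$ is determined by its values on them. Each such $\nu$ is the weight of some matrix coefficient. The spectrum of $\triangle_f$ is discrete and gauge invariant. So, by \eqref{fun}, each number $(\nu,\nu)_V$ takes only finitely many values on the fiber. These numbers determine the form $(\cdot,\cdot)_V$, and hence $V$. So the fiber is finite.
\end{proof}

\begin{remark}\label{Rlast}
For the five excluded types, the same proof shows that $\mathcal T$ is closed and that the map from $\mathbb B$ is finite-to-one. By Corollary \ref{Copen}, $\mathcal T$ is also a neighborhood in $\mathcal{GRS}$ of each $\G_A$, $A\in\mathbb B$, at which no eigenvalue \eqref{spec} with $\Lambda\ne0$ vanishes. At the other points several eigenvalues may vanish simultaneously, and their derivatives may cancel in Step 3 above. We have not excluded further branches of solitons there.
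\end{remark}

\end{document}
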